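\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Recent common ancestors in exchangeable two-parent population models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang (1999) proved that in the two-parent Wright--Fisher model of size $N$ the most recent pedigree ancestor of the whole population lived $T_N\sim\log_2N$ generations ago, and that all individuals have identical ancestors from $U_N\sim1.77\log_2N$ generations ago. We determine what becomes of these laws for general exchangeable reproduction with rare selfing. With no condition on the offspring numbers or on the mating pattern, $T_N$ equals, up to an error of order $\log\log N$, the first $t$ for which some individual in generation $t$ has at least $N2^{-t}$ children. This yields a necessary and sufficient condition for the $\log_2N$ law, and shows that the possible limits of $T_N/\log_2N$ are exactly the laws on $[0,1]$ with non-decreasing hazard rate.

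Under a supercriticality condition we identify $U_N$ to first order in terms of the iterated offspring generating functions. A special case is a formula predicted by Brunet and Derrida (2013). Without that condition, two models with the same offspring numbers can have different limit laws for $U_N$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

In a population in which everybody has two parents, common ancestors in the pedigree are much more recent than common ancestors of genes. Chang \cite{Chang} made this precise for the two-parent Wright--Fisher model of size $N$. About $\log_2N$ generations ago there was an ancestor of the entire present population, and about $1.77\log_2N$ generations ago each individual was an ancestor either of everybody or of nobody. For gene genealogies it is well understood how far the Wright--Fisher answer extends to other exchangeable reproduction laws, and what replaces it when it fails \cite{Kingman,MS01,BLS}. Our aim is to answer the same question for Chang's two theorems. For the first we obtain a complete classification. For the second we obtain a general formula under a supercriticality condition, and we show that this condition cannot simply be dropped.

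The population has size $N$ in each of the generations $t=0,1,2,\dots$, where $t$ counts generations before the present. The members of a generation are labelled by $[N]=\{1,\dots,N\}$. For $t\ge1$, let $P_t(x)\subset[N]$ be the set of parents, in generation $t$, of individual $x$ of generation $t-1$. This set has two elements, or one in the case of selfing. The random maps $P_1,P_2,\dots$ are independent and identically distributed, with a law that may depend on $N$ in an arbitrary way. We make two standing assumptions. Reproduction is exchangeable:
\begin{equation}\label{eq:exch}
\big(P_1(x)\big)_{x\in[N]}\overset{d}{=}\big(\pi'(P_1(\pi(x)))\big)_{x\in[N]}\quad\text{for all permutations $\pi,\pi'$ of $[N]$}.
\end{equation}
Selfing is rare: for some $c_0\in(0,1]$ and all large $N$,
\begin{equation}\label{eq:self}
\PP\big(|P_1(1)|=1\big)\le N^{-c_0}.
\end{equation}
The models without selfing are the diploid Cannings models of Birkner, Liu and Sturm \cite{BLS}. In Chang's model every child draws two parents uniformly with replacement, so \eqref{eq:self} holds with $c_0=1$.

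For $s\le t$ and $A\subset[N]$, let $\cA_{s,t}(A)$ be the set of ancestors in generation $t$ of the individuals $A$ of generation $s$. For $D\subset[N]$, let $\cD_{s,t}(D)$ be the set of descendants in generation $s$ of the individuals $D$ of generation $t$. We omit braces around singletons. The time to the \emph{most recent common ancestor} and the \emph{identical ancestors point} are
\[
T_N=\min\Big\{t:\bigcap_{x\in[N]}\cA_{0,t}(x)\ne\emptyset\Big\},\qquad
U_N=\min\big\{t:\cA_{0,t}(1)=\dots=\cA_{0,t}(N)\big\}.
\]
Each of the two defining properties persists for all larger $t$ once it holds.

Limits are taken as $N\to\infty$, $\log$ is the natural logarithm, and ``whp'' means with probability tending to one. We write $Z_N=O_\PP(z_N)$ if $Z_N/z_N$ is tight, and $Z_N=o_\PP(z_N)$ if $Z_N/z_N\to0$ in probability.

Our results are expressed through the total offspring numbers and their maximum,
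\[
V_i^{(t)}=\#\{x:i\in P_t(x)\},\qquad M_t=\max_{i\in[N]}V_i^{(t)}.
\]
We abbreviate $V_i=V_i^{(1)}$ and note that $N\le\sum_iV_i\le2N$. Put
\begin{equation}\label{eq:tau}
\tau_N=\min\{t\ge1:2^tM_t\ge N\}.
\end{equation}

\begin{theorem}\label{thm:T}
For every sequence of models satisfying \eqref{eq:exch} and \eqref{eq:self},
\begin{equation}\label{eq:Tmain}
T_N=\tau_N+O_\PP(\log\log N).
\end{equation}
Moreover,
\begin{equation}\label{eq:Tuniv}
T_N\le\log_2N+\log_2\log N+O_\PP(1).
\end{equation}
\end{theorem}

No moment or convergence assumption is needed, and it does not matter who mates with whom. Neither the order of the error in \eqref{eq:Tmain} nor the bound \eqref{eq:Tuniv} can be improved, see Proposition~\ref{prop:fixed}. Since the $M_t$ are independent, the limit laws of $T_N$ can be read off.

\begin{corollary}\label{cor:T}
The ratio $T_N/\log_2N$ converges in distribution if and only if there is a non-decreasing function $\lambda:(0,1)\to[0,\infty]$ such that
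\begin{equation}\label{eq:lambda}
(\log_2N)\,\PP\big(M_1\ge N^{1-x}\big)\longrightarrow\lambda(x)\quad\text{at all continuity points $x$ of $\lambda$}.
\end{equation}
The limit $T$ then takes values in $[0,1]$ and satisfies
\[
\PP(T\ge x)=\exp\Big(-\int_0^x\lambda(y)\,dy\Big),\qquad0<x\le1.
\]
Every such $\lambda$ occurs. In particular, Chang's law $T_N/\log_2N\to1$ holds in probability if and only if
\begin{equation}\label{eq:changiff}
\PP(M_1\ge N^\varepsilon)=o(1/\log N)\quad\text{for every }\varepsilon>0.
\end{equation}
\end{corollary}

The identical ancestors point depends on the whole offspring distribution. For $a\in[0,1]$ let
\[
g_t(a)=\frac1N\sum_{i=1}^N\Big(1-(1-a)^{V_i^{(t)}}\Big),\qquad G_{s,t}=g_t\circ g_{t-1}\circ\dots\circ g_{s+1}.
\]
If each child is marked independently with probability $a$, then $g_t(a)$ is the expected fraction of generation $t$ with a marked child. The function $g_t$ is increasing and concave, with $g_t(0)=0$ and $g_t(a)\le2a$. Put
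\begin{equation}\label{eq:u}
u_N=\min\big\{t:G_{0,t}(1)-G_{0,t}(1/N)\le1/N\big\}.
\end{equation}
Our supercriticality condition is that, for some $a_*\in(0,1)$, the variables $\xi_t=\log(g_t(a_*)/a_*)$ satisfy
\begin{equation}\label{eq:S}
\xi_1\text{ is uniformly integrable in $N$}\qquad\text{and}\qquad\liminf_{N\to\infty}\EE[\xi_1]>0.
\end{equation}
It holds, for instance, whenever $V_1\log(1+V_1)$ is uniformly integrable (Remark~\ref{rem:S} in Section~\ref{sec:discussion}).

\begin{theorem}\label{thm:U}
Assume \eqref{eq:S}. Then $U_N/u_N\to1$ in probability. Moreover, there is a constant $C$ such that for every $\varepsilon>0$, whp $(1-\varepsilon)\log_2N\le u_N\le C\log N$.
\end{theorem}

When the empirical offspring law $\nu_N=\frac1N\sum_i\delta_{V_i}$ has a limit with mean two, $u_N$ can be evaluated. The limit may be random, which corresponds to a fluctuating environment.

\begin{corollary}\label{cor:U}
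Assume that $\nu_N$ converges in distribution to a random probability measure $\nu$ on $\mathbb N_0$ which almost surely has mean $2$. Assume also that for some $b_*\in(0,1]$,
\begin{equation}\label{eq:B}
\PP\big(g_1(1)>b_*\big)=o(1/\log N)\quad\text{and}\quad\log\big(g_1'(b_*)+1/N\big)\text{ is uniformly integrable}.
\end{equation}
Let $h_0,h_1,\dots$ be independent copies of the function $h(a)=\sum_k\nu(k)(1-(1-a)^k)$, and put
\[
\beta=\lim_{n\to\infty}h_1\circ\dots\circ h_n(1),\qquad\gamma=-\EE\big[\log h_0'(\beta)\big].
\]
Then $\gamma\in(0,\infty)$ and
\[
\frac{U_N}{\log N}\longrightarrow\frac1{\log2}+\frac1\gamma\quad\text{in probability}.
\]
\end{corollary}

For $b_*=1$, condition \eqref{eq:B} only asks that $\log(\nu_N(1)+1/N)$ be uniformly integrable. If $\nu$ is deterministic, then $\beta$ is the positive fixed point of $h$ and $\gamma=-\log h'(\beta)$.

The rest of the paper is arranged as follows. Section~\ref{sec:discussion} places the results in the literature. Section~\ref{sec:examples} contains examples, including two models which show that the offspring numbers need not determine $U_N$ when \eqref{eq:S} fails. The proofs are in Section~\ref{sec:proofs}, and the classical inequalities that they use are collected in Appendix~\ref{app}.

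\subsection{Discussion}\label{sec:discussion}

We first review earlier work and then comment on the results.

K\"ammerle \cite{Kaemmerle} and M\"ohle \cite{Moehle94} studied the probability that a line of descent dies out in two-parent models of fixed size, the latter for exchangeable family sizes of monogamous couples. The times $T_N$ and $U_N$ were determined by Chang \cite{Chang} for Wright--Fisher reproduction. His proof follows the descendants of one individual through a sequence of stages, beginning with a Poisson branching approximation. Derrida, Manrubia and Zanette \cite{DMZ} analysed the multiplicities of ancestors and the overlap of family trees in the same setting. Later work considered subdivided populations \cite{ROC}, a Moran model \cite{Linder}, inbreeding \cite{Lachance}, and the relation between pedigree and genetic ancestry \cite{ME,GS}.

Closest to our results on $U_N$ is the work of Brunet and Derrida \cite[Section~5]{BD}. They let individual $i$ be chosen as a parent with a probability $p_i$ of order $1/N$, replaced the numbers of ancestors by a deterministic recursion, and stopped when the relevant difference is of order one. This heuristic, supported by simulations, led them to the constant in Corollary~\ref{cor:U} for their model \cite[Eq.~(52)]{BD}. Definition \eqref{eq:u} is a version of their stopping rule, and their prediction is proved in Section~\ref{sec:fitness}. We know of no earlier rigorous result on $T_N$ or $U_N$ for general offspring laws. Gene genealogies in the models considered here were described in \cite{BLS} and, conditionally on the pedigree, in \cite{ABFW}.

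We add four remarks.
\begin{enumerate}[1.]
\item An individual with $M_t$ children would have about $2^{t-1}M_t$ descendants today if their number kept doubling. This explains \eqref{eq:tau}, but it is not a proof. With skewed offspring numbers that line may well die out, and no branching approximation is available in our generality. We use a dichotomy instead (Lemma~\ref{lem:dichotomy}). A set of individuals is likely to have about the expected number of descendants, unless a single individual of the same generation has a comparable number. Either case provides what we need.

\item Chang's law and convergence to Kingman's coalescent are logically independent. Section~\ref{sec:fitness} contains models with Kingman genealogies and $T_N/\log_2N\to1-1/\alpha$, for any $\alpha>2$. Section~\ref{sec:large} contains models with multiple mergers in which both of Chang's limits hold. The constant $1.77$ is not determined by the effective population size, see Section~\ref{sec:fixed}.

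\item\label{rem:S} Condition \eqref{eq:S} says, roughly, that the individuals with boundedly many children form by themselves a supercritical branching process in a random environment. It allows families of size comparable to $N$ in every generation. Let $m=\frac1N\sum_iV_i\in[1,2]$. The bound $1-(1-a)^v\ge av/(1+av)$ and Jensen's inequality give
\[
\log2\ge\xi_1\ge\log m-\frac1N\sum_{i=1}^NV_i\log(1+a_*V_i).
\]
Since $m\to2$ in probability by \eqref{eq:self}, uniform integrability of $V_1\log(1+V_1)$ implies \eqref{eq:S} for small $a_*$.

\item We do not determine $U_N$ for all models that violate \eqref{eq:S}. By Proposition~\ref{prop:mating}, any such description has to involve the mating pattern. Some restriction on selfing is also unavoidable, because complete selfing gives a haploid model, in which $T_N$ can be of order $N$.
\end{enumerate}

\section{Examples}\label{sec:examples}

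We now evaluate the two times in several models. The propositions of this section are proved in Section~\ref{sec:proofex}.

\subsection{Unequal chances of parenthood}\label{sec:fitness}

Let $W>0$ be a random variable with
\begin{equation}\label{eq:tail}
\EE[W]=1,\qquad\lim_{x\to\infty}\frac{-\log\PP(W>x)}{\log x}=\alpha\in(1,\infty].
\end{equation}
In each generation the individuals receive fresh independent copies $W_1,\dots,W_N$ of $W$. Given these, every child independently draws two parents with probabilities proportional to the $W_i$. The two draws may be independent, in which case $W\equiv1$ is Chang's model. They may also be conditioned to differ, which is the model of \cite[Section~2.1]{BLS}.

\begin{proposition}\label{prop:fitness}
Let $\beta\in(0,1)$ solve $\beta=1-\EE[e^{-2\beta W}]$. In both versions of the model, in probability,
\[
\frac{T_N}{\log_2N}\longrightarrow1-\frac1\alpha,\qquad
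\frac{U_N}{\log N}\longrightarrow\frac1{\log2}-\frac1{\log\EE[2We^{-2\beta W}]}.
\]
\end{proposition}

For $W\equiv1$ we have $\beta=0.7968\ldots$ and recover both of Chang's theorems. The proof also applies to randomly permuted deterministic weights $W_i=Np_i$ that are uniformly bounded and whose empirical law converges, with $W$ distributed according to the limit. This is the prediction of \cite{BD}. For $2<\alpha<\infty$ the gene genealogy is Kingman's coalescent on a time scale of order $N$ \cite[Section~2.1]{BLS}, and yet the $\log_2N$ law fails.

\subsection{Rare generations with one large family}\label{sec:large}

Fix $\psi\in(0,1)$. With probability $p_N$, a randomly chosen couple has $\lfloor\psi N\rfloor$ children and the other children choose among the remaining couples uniformly. Otherwise all children choose a couple uniformly. This is a two-parent version of the model of Eldon and Wakeley \cite{EW}.

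If $p_N\log_2N\to r\in[0,\infty]$, then \eqref{eq:lambda} holds with $\lambda\equiv r$. Hence $T_N/\log_2N$ converges to the minimum of $1$ and an exponential variable of rate $r$. If $r=0$, the exceptional generations do not affect \eqref{eq:B} either, and both of Chang's limits hold. This includes $p_N=N^{-\delta}$ with $0<\delta<1$, for which the gene genealogy is governed by simultaneous multiple mergers \cite[Section~2.3.2]{BLS}.

\subsection{Prescribed offspring numbers}\label{sec:fixed}

Suppose that there is no selfing, that $\nu_N$ is deterministic, and that the $V_i$ are bounded by a constant. The mating pattern is arbitrary. Then \eqref{eq:changiff} holds.

\begin{proposition}\label{prop:fixed}
1. If every individual has exactly two children, then $T_N=\log_2N+\log_2\log N+O_\PP(1)$, and $U_N/\log_2N\to1$ in probability.

\noindent
2. Let $k\ge2$ be an integer and suppose that $\nu_N\to\nu$, where $\nu(1)=\frac2{k+1}$, $\nu(2)=1-\frac2k$ and $\nu(k+2)=\frac2{k(k+1)}$. Then $U_N/\log_2N\to1+1/\log_2\frac{k+1}2$ in probability.
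\end{proposition}

In part 1 we have $\tau_N=\log_2N+O(1)$, so both assertions of Theorem~\ref{thm:T} are sharp. In part 2 every $\nu$ has mean $2$ and variance $2$, like the Poisson law of the Wright--Fisher model. The limit is $2.70\ldots$ for $k=2$ and tends to $1$ as $k\to\infty$.

\subsection{Two models that differ only in their mating pattern}\label{sec:mating}

Let $m=\lfloor\sqrt N/2\rfloor$. With probability $1-N^{-1/4}$ a generation is \emph{ordinary}. Then one individual is a parent of all $N$ children, a second has two children, and all others have one child. With probability $N^{-1/4}$ the generation is a \emph{bottleneck}. Then two \emph{major} parents have $N-m$ children each, $2m$ \emph{minor} parents have one child each, and nobody else reproduces.

In Model I the minor parents form $m$ couples, and the major parents have $N-m$ children together. In Model II each major parent mates with $m$ of the minor parents, and the major parents have $N-2m$ children together. All labels are assigned at random. The offspring numbers $(V_i^{(t)})_{i,t}$ have the same law in the two models.

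\begin{proposition}\label{prop:mating}
Let $\Gamma_j$ be the law of a sum of $j$ independent standard exponential variables. The law of $U_N/N^{1/4}$ converges to $p\,\Gamma_2+(1-p)\,\Gamma_3$, where $p=e^{-1/2}$ in Model I and $p=e^{-1}$ in Model II.
\end{proposition}

\section{Proofs}\label{sec:proofs}

Let $\cG$ be the $\sigma$-field generated by the orbits of $P_1,P_2,\dots$ under the relabellings in \eqref{eq:exch}. The quantities $M_t$ and $g_t$ are $\cG$-measurable. Given $\cG$, the maps $P_t$ are independent and uniform on their orbits. We use this in two ways, both valid conditionally on $\cG$. Subsets of generation $s$ that are determined by $(P_r)_{r>s}$ may be regarded as uniformly placed when we count their descendants. Subsets determined by $(P_r)_{r\le s}$ may be regarded as uniformly placed when we count their ancestors.

We write $\cF_t=\sigma(P_1,\dots,P_t)$. If $Z$ is a function of $(P_1,P_2,\dots)$, then $Z\circ\theta_s$ denotes the same function of $(P_{s+1},P_{s+2},\dots)$. It has the same law as $Z$.

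\subsection{Proof of Theorem~\ref{thm:T} and Corollary~\ref{cor:T}}

For $y>0$ let $\tau(y)=\min\{t\ge1:2^tM_t\ge y\}$. Since $M_t\ge1$, we have $\tau_N=\tau(N)\le\lceil\log_2N\rceil$.

\begin{lemma}\label{lem:tau}
For $y>0$ and $k\in\mathbb N$ we have $\tau(y)\le\tau(2^ky)\le k+\tau(y)\circ\theta_k$, and the difference between the two outer terms has mean $k$. Moreover, $\EE\big[\sum_{t<\tau(y)}2^tM_t\big]\le2y$.
\end{lemma}

\begin{proof}
At $t=k+\tau(y)\circ\theta_k$ we have $2^tM_t\ge2^ky$, which gives the first assertion. The expectation in the second is at most $\EE\big[\sum_{t\ge1}2^tM_1\ind\{2^tM_1<y\}\big]$, and this geometric sum is at most $2y$.
\end{proof}

The next lemma gives the lower bound on $T_N$.

\begin{lemma}\label{lem:lower}
On the event $\{\sum_{s=1}^t2^sM_s\le N/(3\log N)\}$ we have $\PP(T_N\le t\mid\cG)\le4/N$.
\end{lemma}

\begin{proof}
We may assume $t\ge1$. Condition on $\cG$, fix $i$, and put $Z_s=|\cD_{s,t}(i)|$, so that $Z_t=1$. Given $Z_s$, the number $Z_{s-1}$ is at most the sum of a sample of size $Z_s$ drawn without replacement from $(V_j^{(s)})_j$. By Lemma~\ref{lem:classical}(1) and $e^v-1\le ve^v$, for $\ell>0$,
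\[
\EE\big[e^{\ell Z_{s-1}}\mid Z_s,\cG\big]\le\Big(\frac1N\sum_je^{\ell V_j^{(s)}}\Big)^{Z_s}\le\exp\big(2\ell e^{\ell M_s}Z_s\big).
\]
Let $\ell_0=(2\log N)/N$ and $\ell_s=2\ell_{s-1}e^{\ell_{s-1}M_s}$. Then $\EE[e^{\ell_0Z_0}\mid\cG]\le e^{\ell_t}$. By hypothesis $\ell_0\sum_{s\le t}2^sM_s\le2/3<\log2$, so induction gives
\[
\ell_s=2^s\ell_0\exp\Big(\sum_{r\le s}\ell_{r-1}M_r\Big)\le2^{s+1}\ell_0,\qquad s\le t.
\]
In particular $\ell_t\le4/3$, and $\PP(Z_0=N\mid\cG)\le e^{4/3}e^{-\ell_0N}\le4N^{-2}$. Now sum over $i$.
\end{proof}

The upper bound rests on the following statement about arbitrary set systems.

\begin{lemma}\label{lem:dichotomy}
Let $A_1,\dots,A_N$ be non-empty subsets of $[N]$, and let $D$ be a uniform random subset of $[N]$ of size $k\ge1$. Put
\[
S=\#\{x:A_x\cap D\ne\emptyset\},\qquad\mu=\max_i\#\{x:i\in A_x\},\qquad w=\sum_x\min\{1,k|A_x|/N\}.
\]
Then $\PP(\max\{S,\mu\}\le\varepsilon w)\le32\varepsilon$ for all $\varepsilon>0$.
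\end{lemma}

\begin{proof}
We may assume $\varepsilon<1/32$ and $\mu\le\varepsilon w$. Shrink every $A_x$ with more than $\lceil N/k\rceil$ elements to that size. This leaves $w$ unchanged and does not increase $S$ or $\mu$. Afterwards $k|A_x|/N\le2$ for all $x$.

Let $I_x$ be the indicator that $D$ meets $A_x$. We have $\EE I_x\ge1-e^{-k|A_x|/N}$, and hence $\EE S\ge w/2$. The events that $D$ meets two disjoint sets are negatively correlated, since avoiding one of the sets makes it less likely to avoid the other. If $I_xI_y=1$, then $D$ meets $A_x\cap A_y$, or it meets both $A_x\setminus A_y$ and $A_y\setminus A_x$. Therefore $\operatorname{Cov}(I_x,I_y)\le k|A_x\cap A_y|/N$, and
\[
\operatorname{Var}S\le\frac kN\sum_{x,y}|A_x\cap A_y|\le\mu\sum_x\frac{k|A_x|}N\le2\varepsilon w^2.
\]
Chebyshev's inequality gives $\PP(S\le w/4)\le32\varepsilon$.
\end{proof}

Put $\mu_{s,t}=\max_i|\cD_{s,t}(i)|$. This is non-decreasing in $t$, because everybody has a parent. Let $s\le r\le t$, and let $D$ be a set $\cD_{r,t}(i)$ of maximal size. Then $\mu_{s,t}\ge\max\{|\cD_{s,r}(D)|,\mu_{s,r}\}$. Lemma~\ref{lem:dichotomy} with $A_x=\cA_{s,r}(x)$ thus yields
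\begin{equation}\label{eq:oneshot}
\PP\Big(\mu_{s,t}\le\varepsilon\sum_x\min\big\{1,\mu_{r,t}|\cA_{s,r}(x)|/N\big\}\Bigm|\cG\Big)\le32\varepsilon.
\end{equation}
The times $s,r,t$ may be random here, provided that they are $\cG$-measurable.

The last ingredient is that the fraction of non-descendants is roughly squared in each generation, as in the final stages of Chang's proof. Set
\[
L=\lceil\log_2\log N\rceil+\lceil4/c_0\rceil,\qquad\varphi(\rho)=\prod_{i\ge1}(1-\rho^{i/4})\quad(0<\rho<1).
\]
Then $\varphi(\rho)>0$, and $\varphi(\rho)\to1$ as $\rho\downarrow0$.

\begin{lemma}\label{lem:finish}
Fix $\rho\in(0,1)$. Uniformly over deterministic sets $D$ with $|D|\ge(1-\rho)N$:
\begin{enumerate}[(1)]
\item for fixed $j\ge1$, $\PP\big(|\cD_{0,j}(D)|\ge(1-\rho^{2^{j-1}})N\big)\ge\varphi(\rho)-o(1)$;
\item if $\rho\le e^{-2}$, then $\PP\big(\cD_{0,L}(D)=[N]\big)\ge\varphi(\rho)-o(1)$.
\end{enumerate}
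\end{lemma}

\begin{proof}
Let $q_j$ be the fraction of individuals who do not descend from $D$, $j$ generations after $D$. Let $\omega=N^{-c_0/2}$. Given its size, the parent set of a child is uniform. By \eqref{eq:self},
\begin{equation}\label{eq:square}
\EE[q_{j+1}\mid q_0,\dots,q_j]\le q_j^2+\omega^2q_j.
\end{equation}
Define $\rho_0=\rho$ and $\rho_{j+1}=\rho_j^2\rho^{-(j+1)/4}$. Since $\sum_{i\ge1}i2^{-i}=2$, we have $\rho_j\le\rho^{2^{j-1}}$. On $\{q_j\le\rho_j\vee\omega\}$, Markov's inequality bounds the conditional probability of $\{q_{j+1}>\rho_{j+1}\vee\omega\}$ by $\rho^{(j+1)/4}+2\omega$. Hence
\[
\PP\big(q_j\le\rho^{2^{j-1}}\vee\omega\big)\ge\varphi(\rho)-2j\omega,
\]
which proves (1). For (2) take $j=\lceil\log_2\log N\rceil$, so that $\rho^{2^{j-1}}\le1/N\le\omega$. On $\{q_i\le\omega\}$, \eqref{eq:square} gives $q_{i+1}\le\sqrt\omega\,q_i$ with conditional probability at least $1-2\sqrt\omega$. After $\lceil4/c_0\rceil$ such steps the fraction is less than $1/N$, and so it is zero.
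\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
\emph{Lower bound.} Let $k=\lceil2\log_2\log N\rceil$ and $y=N2^{-k}\le N/\log^2N$. By Lemma~\ref{lem:tau}, the event in Lemma~\ref{lem:lower} holds for $t=\tau(y)-1$ with probability at least $1-6/\log N$. So $T_N\ge\tau(y)$ whp. Lemma~\ref{lem:tau} also gives $\tau_N-\tau(y)=O_\PP(k)$.

\emph{Upper bound.} Fix $\varepsilon\in(0,e^{-2})$, and put $\delta=\varepsilon^2/8$ and $p=\varphi(1-\delta)/2$. Choose integers $m,J$ with $(1-\delta)^{2^{m-1}}\le\varepsilon$ and $(1-p)^{J/2}\le\varepsilon$. Let
\[
n=L+Jm,\qquad j=\tau(\varepsilon N)\circ\theta_n-1,\qquad t=n+j+1.
\]
We first show that for large $N$ and every $s\le n$,
\begin{equation}\label{eq:macro}
\PP(\mu_{s,t}\le\delta N)\le38\varepsilon.
\end{equation}
Fix $x$ in generation $s$. Let $x'$ be the smallest element of $\cA_{s,n}(x)$, and put $X_i=|\cA_{n,n+i}(x')|\le2^i$. Let $\sigma_r$ be the fraction of generation $r-1$ produced by selfing. Given $\cG$, two distinct individuals of generation $r-1$ share on average
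\[
\sum_l\frac{V_l^{(r)}(V_l^{(r)}-1)}{N(N-1)}\le\frac{2M_r}N
\]
parents. Bonferroni's inequality therefore gives
\[
\EE[X_i\mid X_{i-1},\cG]\ge(2-\sigma_{n+i})X_{i-1}-X_{i-1}^2M_{n+i}/N.
\]
We divide by $2^i$, sum over $i\le j$, and apply Markov's inequality to $1-2^{-j}X_j\ge0$. This yields
\[
\PP(X_j<2^{j-1}\mid\cG)\le\sum_{i=1}^j\big(\sigma_{n+i}+2^iM_{n+i}/N\big).
\]
By \eqref{eq:self} and Lemma~\ref{lem:tau}, the right side has mean at most $N^{-c_0}\log_2N+2\varepsilon\le3\varepsilon$. Thus, with probability at least $1-6\varepsilon$, at least half of the individuals $x$ satisfy $|\cA_{s,t-1}(x)|\ge2^{j-1}$. We also have $\mu_{t-1,t}=M_t\ge\varepsilon N2^{-j-1}$. On this event the sum in \eqref{eq:oneshot}, with $r=t-1$, is at least $\varepsilon N/8$. This proves \eqref{eq:macro}.

Now put $s_i=L+im$, and reveal the maps $P_r$, $r>s_i$, successively for $i=J,J-1,\dots,0$. The time $t$ is known from the first stage on. Call $i\in\{1,\dots,J\}$ \emph{good} if $\mu_{s_i,t}>\delta N$, and \emph{successful} if $\mu_{s_{i-1},t}\ge(1-\varepsilon)N$. By \eqref{eq:macro}, at least $J/2$ indices are good with probability at least $1-76\varepsilon$. By Lemma~\ref{lem:finish}(1), a good index is successful with conditional probability at least $p$. So some index is successful with probability at least $1-77\varepsilon$. We apply Lemma~\ref{lem:finish}(2) at the first successful index revealed, which is possible because $s_{i-1}\ge L$. Since $t\le n+\tau_N\circ\theta_n$, we obtain
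\[
\PP\big(T_N\le n+\tau_N\circ\theta_n\big)\ge\varphi(\varepsilon)-77\varepsilon-o(1).
\]
The right side is close to one for small $\varepsilon$, and $n=\log_2\log N+O(1)$ for fixed $\varepsilon$. This proves \eqref{eq:Tuniv}. By Lemma~\ref{lem:tau}, the variable $n+\tau_N\circ\theta_n-\tau_N$ is non-negative with mean $n$, which completes the proof of \eqref{eq:Tmain}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:T}]
By Theorem~\ref{thm:T} we may replace $T_N$ by $\tau_N$. Write $\ell=\log_2N$ and $\lambda_N(x)=-\ell\log\PP(M_1<N^{1-x})$. The function $\lambda_N$ is non-decreasing. Since $\ell\to\infty$, condition \eqref{eq:lambda} is equivalent to $\lambda_N\to\lambda$ at the continuity points of $\lambda$. By independence,
\[
\PP(\tau_N>x\ell)=\exp\Big(-\frac1\ell\sum_{1\le s\le x\ell}\lambda_N(s/\ell)\Big).
\]
Under \eqref{eq:lambda} the Riemann sums converge to $\int_0^x\lambda$ for every $x\in(0,1)$ other than $\inf\{y:\lambda(y)=\infty\}$. Together with $\tau_N\le\lceil\ell\rceil$ this gives the stated limit. Conversely, by Helly's theorem every subsequence has a further subsequence along which \eqref{eq:lambda} holds for some $\lambda$. The limit law determines $\lambda$ at its continuity points. Hence convergence in distribution implies \eqref{eq:lambda}. The limit equals $1$ almost surely if and only if $\lambda\equiv0$, which is \eqref{eq:changiff}.

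Finally, given $\lambda$, take $Y\in[0,1]$ with $\PP(Y\le x)=\min\{1,\lambda(x+)/\ell\}$ for $0\le x<1$, and put $k=\lceil N^{1-Y}\rceil$. Give $k$ children to the couple $\{1,2\}$ and one further child to each couple $\{i,i+1\}$ with $1\le i\le N-k$. Then relabel children and parents at random. We have $k\le M_1\le k+2$, so \eqref{eq:lambda} holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:U} and Corollary~\ref{cor:U}}

Assume \eqref{eq:S}, and fix $\kappa>0$ such that $\EE[\xi_1]\ge2\kappa$ for large $N$. Note that $\xi_t\le\log2$. Write $\Sigma_{s,t}=\xi_{s+1}+\dots+\xi_t$. All times below are at most $C\log N$, where $C$ is a sufficiently large constant. By Lemma~\ref{lem:classical}(3),
\begin{equation}\label{eq:Theta}
\Theta:=\max_{0\le s\le t\le C\log N}\big|\Sigma_{s,t}-(t-s)\EE[\xi_1]\big|=o_\PP(\log N).
\end{equation}
We need three lemmas, whose proofs are given in Section~\ref{sec:aux}. The first is deterministic and describes growth and contraction under the maps $g_t$. Put $c=a_*^3/4$ and $C_1=5/(c\kappa)$.

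\begin{lemma}\label{lem:maps}
1. For $a\in(0,1]$,
\begin{equation}\label{eq:growth}
G_{0,t}(a)\ge\min\Big\{ae^{\Sigma_{0,t}},\ a_*\min_{0\le s\le t}e^{\Sigma_{s,t}}\Big\}\ge e^{-\Theta}\min\{ae^{\kappa t},a_*\}.
\end{equation}
2. Let $\eta\in[0,1)$, and let $a_s,\dots,a_t\in(0,1]$ satisfy $a_r\ge(1-\eta)g_r(a_{r-1})$ for $s<r\le t$. Then
\begin{equation}\label{eq:product}
\prod_{r=s+1}^tg_r'(a_{r-1})\le(1-\eta)^{-2(t-s)}a_s^{-2}e^{-c\Sigma_{s,t}}.
\end{equation}
\end{lemma}

By concavity, the case $\eta=0$ of \eqref{eq:product} gives
\begin{equation}\label{eq:contract}
G_{s,t}(b)-G_{s,t}(a)\le(b-a)\,a^{-2}e^{-c\Sigma_{s,t}},\qquad0<a\le b\le1.
\end{equation}
Hence $u_N\le C_1\log N$ whp. On the other hand, $G_{0,t}(1)\ge a_*e^{-\Theta}$ and $G_{0,t}(1/N)\le2^t/N$, so $u_N\ge(1-\varepsilon)\log_2N$ whp. These are the bounds on $u_N$ in Theorem~\ref{thm:U}. It remains to show that $U_N-u_N=o_\PP(\log N)$.

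The second lemma shows that the maps $g_t$ describe the ancestors of a moderately large sample. For small $\varepsilon>0$ put
\[
k=\lceil N^\varepsilon\rceil,\qquad\delta_t=G_{0,t}(1)-G_{0,t}(k/N),\qquad v=\min\{t:\delta_t\le N^{\varepsilon-1}\},
\]
and let $H=\min\{t:\cA_{0,t}([k])=\cA_{0,t}([N])\}$. Clearly $v\le u_N$ and $H\le U_N$.

\begin{lemma}\label{lem:shadow}
Let $n=\lceil C_1\varepsilon\log N\rceil$. For all sufficiently small $\varepsilon>0$, whp $v\le H\le v+n$ and $\delta_{v+n}\le1/N$.
\end{lemma}

The third lemma deals with the most recent generations, in which an individual has too few ancestors for a law of large numbers.

\begin{lemma}\label{lem:start}
There is a constant $C_2\ge2/\kappa$ such that for all sufficiently small $\varepsilon>0$, whp $|\cA_{0,\lceil C_2\varepsilon\log N\rceil}(1)|\ge N^{3\varepsilon}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
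Let $s=L+\lceil C_2\varepsilon\log N\rceil$ and $t=s+v\circ\theta_s+n$. We claim that whp
\begin{equation}\label{eq:sandwich}
v\le u_N\le t\qquad\text{and}\qquad v\le U_N\le t.
\end{equation}
The lower bounds follow from $v\le u_N$, $H\le U_N$ and Lemma~\ref{lem:shadow}. By \eqref{eq:growth}, whp $G_{0,s}(1/N)\ge k/N$. Then $G_{0,t}(1)-G_{0,t}(1/N)\le G_{s,t}(1)-G_{s,t}(k/N)$, which is whp at most $1/N$ by Lemma~\ref{lem:shadow} shifted by $s$. So $u_N\le t$ whp. We prove $U_N\le t$ in three steps.

\emph{Step 1: whp $|\cA_{0,s}(x)|>N^{2\varepsilon}/4$ for all $x$.} Let $D$ be an independent uniform subset of generation $s$ of size $\lceil N^{1-2\varepsilon}\rceil$. By Lemma~\ref{lem:start}, a given individual of generation $L$ fails to descend from $D$ with probability at most $o(1)+\exp(-N^\varepsilon)$. Thus $|\cD_{L,s}(D)|/N\to1$ in probability. By Lemma~\ref{lem:finish}(2), whp $D$ meets every set $\cA_{0,s}(x)$. But if one of these sets has at most $N^{2\varepsilon}/4$ elements, then $D$ misses it with conditional probability at least $1/2$. So such a set exists with probability $o(1)$.

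\emph{Step 2: whp every set $\cD_{s,t}(i)$ is empty or has more than $N/(2k)$ elements.} Let $A$ be an independent uniform subset of generation $s$ of size $k$. By Lemma~\ref{lem:shadow} shifted by $s$, whp $\cA_{s,t}(A)=\cA_{s,t}([N])$. This means that $A$ meets every non-empty set $\cD_{s,t}(i)$. But $A$ misses a given set of size at most $N/(2k)$ with probability at least $1/2$, and we conclude as in Step~1.

\emph{Step 3.} The sets in Step~1 are determined by $(P_r)_{r\le s}$, and those in Step~2 by $(P_r)_{r>s}$. Their relative position is therefore uniform. The probability that some $\cA_{0,s}(x)$ of size greater than $N^{2\varepsilon}/4$ misses some $\cD_{s,t}(i)$ of size greater than $N/(2k)$ is at most $N^2\exp(-N^{2\varepsilon}/(8k))=o(1)$. So whp every individual of generation $t$ is an ancestor of all or of none of generation $0$. This proves \eqref{eq:sandwich}.

It remains to see that the interval $[v,t]$ is short. Let $\bar v=\min\{v,C_1\log N\}$, which equals $v$ whp, and let $Y=s+n+\bar v\circ\theta_s-\bar v$. Then $\EE[Y]=s+n$ and $Y\ge-C_1\log N$. By \eqref{eq:sandwich}, whp $Y\ge|U_N-u_N|\ge0$. Hence
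\[
\EE[Y^+]=s+n+o(\log N)=\big((C_1+C_2)\varepsilon+o(1)\big)\log N.
\]
Since $\varepsilon$ is arbitrarily small, Markov's inequality gives $U_N-u_N=o_\PP(\log N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:U}]
By concavity and $g_1(1)\ge1/N$, we have $g_1'(b_*)+1/N\le2g_1(1)/b_*$ and $g_1(1)\le g_1(a)/a\le2$. So $\log(g_1(a)/a)$ is uniformly integrable for every $a\in(0,1)$. Its mean tends to $\EE[\log(h(a)/a)]$, which increases to $\log2$ as $a\downarrow0$. Given $\varepsilon\in(0,1)$, we may therefore choose $a_*$ so that \eqref{eq:S} holds with $\EE[\xi_1]\ge(\log2)/(1+\varepsilon/2)$ for large $N$. By Theorem~\ref{thm:U} it suffices to evaluate $u_N$.

Put $t_\pm=\lfloor(1\pm\varepsilon)\log_2N\rfloor$. For fixed $j\ge1$ and $t\ge j$ consider
\[
x_t=G_{0,t}(1/N)\ \le\ y_t=G_{0,t}(1)\ \le\ y_t^{(j)}=G_{t-j,t}(1).
\]
Weak convergence of offspring laws implies uniform convergence of the associated functions on $[0,1]$, and locally uniform convergence of their derivatives on $(0,1]$. Hence $y_t^{(j)}$ converges in distribution to $\beta_j=h_1\circ\dots\circ h_j(1)$. We have $\beta_j\downarrow\beta$, and $\beta_j\le b_*$ by \eqref{eq:B}.

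By \eqref{eq:Theta}, whp $\Sigma_{0,t}\ge\log N$ for $t\ge t_+-j$. By Lemma~\ref{lem:classical}(3), applied to the reversed sums, $\min_{s\le t}\Sigma_{s,t}$ is tight, uniformly in $t$ and large $N$. So \eqref{eq:growth} shows that $1/x_t$ is asymptotically tight, uniformly in $t\ge t_+-j$ and with bounds that do not depend on $j$. By \eqref{eq:contract},
\[
0\le y_t^{(j)}-x_t\le x_{t-j}^{-2}e^{-c\Sigma_{t-j,t}}.
\]
For $t\ge t_+$ the right side tends to zero in probability when first $N\to\infty$ and then $j\to\infty$. Thus $x_t\to\beta$ in distribution, uniformly in $t_+\le t\le C\log N$, and $\beta>0$ almost surely.

Define $\Lambda_t(a)=\log(g_t'(a\wedge b_*)+1/N)$. This function is non-increasing in $a$ and lies between the uniformly integrable variable $\Lambda_t(b_*)$ and $\log3$. By \eqref{eq:B}, whp $y_{t-1}\le b_*$ and $g_t'(b_*)\ge N^{-1/2}$ for all $2\le t\le C\log N$. On this event $\log g_t'(a)=\Lambda_t(a)+O(N^{-1/2})$ for $a\le y_{t-1}$. Since $g_t$ is independent of $\cF_{t-1}$,
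\begin{equation}\label{eq:means}
\EE\big[\Lambda_t(y_{t-1}^{(j)})\big]\to-\gamma_j:=\EE[\log h_0'(\beta_j)],\qquad\EE\big[\Lambda_t(x_{t-1})\big]\to-\gamma,
\end{equation}
the latter uniformly in $t>t_+$. By dominated convergence, $\gamma$ is finite and $\gamma_j\to\gamma$. The sequence $\Lambda_t(y_{t-1}^{(j)})$, $t>j$, splits into $j+1$ sequences of independent and identically distributed variables. By Lemma~\ref{lem:classical}(3), uniformly in $j\le s\le t\le C\log N$,
\begin{equation}\label{eq:llnj}
\sum_{r=s+1}^t\Lambda_r(y_{r-1}^{(j)})=-\gamma_j(t-s)+o_\PP(\log N).
\end{equation}

For the lower bound on $u_N$, note that whp $y_t-x_t\ge a_*e^{-\Theta}-N^{-\varepsilon}\ge N^{-\varepsilon}$ for all $t\le t_-$. For $t>t_-$, concavity and \eqref{eq:llnj} then give
\[
y_t-x_t\ge N^{-\varepsilon}\prod_{r=t_-+1}^tg_r'(y_{r-1})\ge N^{-\varepsilon}\exp\big(-\gamma_j(t-t_-)-o_\PP(\log N)\big).
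\]
Hence $\gamma_j(u_N-t_-)\ge(1-\varepsilon-o_\PP(1))\log N$ for every $j$. As $u_N\le C_1\log N$ whp, this also shows that $\gamma\ge(1-\varepsilon)/C_1>0$.

For the upper bound let $t=t_++\lceil(1+\varepsilon)\gamma^{-1}\log N\rceil$. For $r>t_+$ the differences $\Lambda_r(x_{r-1})-\Lambda_r(y_{r-1}^{(j)})$ are non-negative, with mean $\gamma_j-\gamma+o(1)$ by \eqref{eq:means}. We combine \eqref{eq:llnj} with Markov's inequality and let $j\to\infty$. This gives
\[
y_t-x_t\le\prod_{r=t_++1}^tg_r'(x_{r-1})=\exp\big(-\gamma(t-t_+)+o_\PP(\log N)\big),
\]
so $u_N\le t$ whp. Letting $\varepsilon\downarrow0$ finishes the proof.
\end{proof}

\subsubsection{Proofs of the auxiliary lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:maps}]
Concavity and monotonicity give
\begin{equation}\label{eq:onestep}
g_t(a)\ge e^{\xi_t}\min\{a,a_*\},
\end{equation}
and part 1 follows by induction.

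For part 2 we drop the index $t$. Let $p$ be the fraction of individuals with at least two children. From $g(a_*)\le a_*+p$ we get $p\ge a_*\xi^+$. Moreover,
\[
g(a)-ag'(a)=\frac1N\sum_i\PP\big(\mathrm{Bin}(V_i,a)\ge2\bigm|V_i\big)\ge a^2p.
\]
As $g\le1$, it follows that
\begin{equation}\label{eq:elastic}
g'(a)\le\frac{g(a)}a\exp(-a^2a_*\xi^+).
\end{equation}
Let $\ell(a)=\min\{0,\log(a/a_*)\}$. By \eqref{eq:onestep}, $\xi+\ell(a)-\ell(g(a))\le(\xi+\ell(a))^+$. The right side is at most $\xi^+$, and it vanishes for $a\le a_*/2$ because $\xi\le\log2$. Hence
\[
a^2a_*\xi^+\ge c\big(\xi+\ell(a)-\ell(g(a))\big).
\]
With $w(a)=ae^{c\ell(a)}$, inequality \eqref{eq:elastic} now gives $g'(a)\le e^{-c\xi}w(g(a))/w(a)$. The function $w$ is increasing and satisfies $a^2\le w(a)\le1$ and $w((1-\eta)a)\ge(1-\eta)^2w(a)$. So $w(g_r(a_{r-1}))\le(1-\eta)^{-2}w(a_r)$, and the product in \eqref{eq:product} telescopes.
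\end{proof}

For Lemma~\ref{lem:shadow} we need to know that small relative errors are not amplified much, no matter how many of the maps $g_t$ are applied afterwards.

\begin{lemma}\label{lem:perturb}
Let $0<a<b\le1$, $0<a'<b'\le1$ and $\eta\le1/4$. Suppose that $|a'-a|\le\eta\min\{a,1-a\}$ and $|(b'-a')-(b-a)|\le\eta(b-a)$. Then for all $s\le t$,
\[
G_{s,t}(b')-G_{s,t}(a')\le(1+3\eta)N^{8\eta}\big(G_{s,t}(b)-G_{s,t}(a)\big)+N^{-2}.
\]
\end{lemma}

\begin{proof}
The function $z\mapsto1-G_{s,t}(1-z)$ is a composition of probability generating functions, and hence a mixture of monomials $z^j$. It suffices to treat one monomial with $j\ge1$. With $z=1-a$ and $r=(b-a)/z$ we have
\[
(1-a)^j-(1-b)^j=z^j\big(1-(1-r)^j\big).
\]
Define $z'$ and $r'$ in the same way. Then $r'\le(1+3\eta)r$, so by concavity $1-(1-r')^j\le(1+3\eta)(1-(1-r)^j)$. Also
\[
\log(z'/z)\le\eta\min\{a,z\}/z\le2\eta a\le2\eta|\log z|,
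\]
that is, $z'\le z^{1-2\eta}$. Therefore either $(z')^j\le N^{-2}$ or $(z')^j\le N^{8\eta}z^j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shadow}]
Let $A_t=\cA_{0,t}([k])$ and $B_t=\cA_{0,t}([N])$, and put $a_t=|A_t|/N$, $b_t=|B_t|/N$ and $d_t=b_t-a_t$. The values predicted from the previous generation are
\[
\hat a_t=g_t(a_{t-1}),\qquad\hat b_t=g_t(b_{t-1}),\qquad\hat d_t=\hat b_t-\hat a_t.
\]
Given $\cG$ and $\cF_{t-1}$, apply Lemma~\ref{lem:readtwo} to the partition of generation $t-1$ into $A_{t-1}$, $B_{t-1}\setminus A_{t-1}$ and the rest. This is allowed because each child has at most two parents. We find that whp the following holds for all $t\le C\log N$. Each of the numbers $Na_t$, $N(1-a_t)$ and $Nd_t$ differs from its predicted value $m$ by at most $(\sqrt m+\log N)\log N$. We work on this event and may assume in addition that $\Theta\le\frac\varepsilon2\log N$ and $v\le C_1\log N$. With $\eta=N^{-\varepsilon/8}$ and $N$ large, the relative error is at most $\eta$ whenever $m\ge N^{\varepsilon/2}/2$.

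First we show by induction that
\begin{equation}\label{eq:aclose}
|a_t-\hat a_t|\le\eta\hat a_t,\qquad1\le t\le C\log N.
\end{equation}
If this holds before time $t$, then concavity and \eqref{eq:growth} give $N\hat a_t\ge(1-\eta)^tNG_{0,t}(k/N)\ge N^{\varepsilon/2}/2$. So it holds at time $t$.

Next we show by induction that
\begin{equation}\label{eq:dclose}
|a_t-\hat a_t|\le\eta(1-\hat a_t),\qquad|d_t-\hat d_t|\le\eta\hat d_t,\qquad d_t>0\qquad(1\le t<v).
\end{equation}
Let $1\le t\le v$, and suppose that \eqref{eq:dclose} holds before time $t$. Put $\Phi_r=G_{r,t}(b_r)-G_{r,t}(a_r)$. Then $\Phi_0=\delta_t$ and $\Phi_{t-1}=\hat d_t$, and $\Phi_{r-1}=G_{r,t}(\hat b_r)-G_{r,t}(\hat a_r)$. For $1\le r<t$, Lemma~\ref{lem:perturb}, with $2\eta$ in place of $\eta$, compares $\Phi_r$ and $\Phi_{r-1}$ in both directions. There are $O(\log N)$ comparisons and $\eta\log^2N\to0$. Hence, uniformly in $t$,
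\begin{equation}\label{eq:dhat}
\hat d_t=(1+o(1))\delta_t+o(1/N).
\end{equation}
If $t<v$, then $N(1-\hat a_t)\ge N\hat d_t\ge N^\varepsilon/2$, and \eqref{eq:dclose} holds at time $t$. This completes the induction and shows that $H\ge v$.

At $t=v$, \eqref{eq:dhat} gives $Nd_v\le3N^\varepsilon$. Also
\[
G_{0,v}(k/N)\ge G_{0,v}(1)-N^{\varepsilon-1}\ge a_*N^{-\varepsilon/2}-N^{\varepsilon-1}\ge2N^{-\varepsilon},
\]
and so $a_v\ge N^{-\varepsilon}$ by \eqref{eq:aclose}. By the choice of $n$ we have $e^{-c\Sigma_{v,v+n}}\le N^{\varepsilon/2-5\varepsilon}$. Now \eqref{eq:contract} gives $\delta_{v+n}\le1/N$, while \eqref{eq:product} and \eqref{eq:aclose} give
\begin{equation}\label{eq:Pi}
\Pi_{v+n}\le N^{-2\varepsilon},\qquad\text{where }\Pi_t=\prod_{r=v+1}^tg_r'(a_{r-1}).
\end{equation}

We now return to the full probability space. An individual belongs to $B_t\setminus A_t$ only if one of its children is in $B_{t-1}\setminus A_{t-1}$ and none of the others is in $A_{t-1}$. For an individual with $V\ge1$ children this has conditional probability at most $Vd_{t-1}(1-a_{t-1})^{V-1}$. Summing over individuals gives
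\[
\EE[d_t\mid\cG,\cF_{t-1}]\le g_t'(a_{t-1})d_{t-1}.
\]
The time $v$ is $\cG$-measurable. So, given $\cG$, the process $(d_t/\Pi_t)_{t\ge v}$ is a non-negative supermartingale, with the convention $0/0=0$. A non-zero $d_t$ is at least $1/N$, and Markov's inequality yields
\[
\PP\big(d_{v+n}>0,\ \Pi_{v+n}\le N^{-2\varepsilon},\ Nd_v\le3N^\varepsilon\big)\le3N^{-\varepsilon}.
\]
The last two events hold whp by \eqref{eq:dhat} and \eqref{eq:Pi}. Hence $H\le v+n$ whp.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Let $X_t=|\cA_{0,t}(1)|$ and $s=\lceil C_2\varepsilon\log N\rceil$, with $C_2$ to be chosen independently of $\varepsilon$. We take $\varepsilon$ so small that $X_t\le2^s\le\sqrt N$ for $t\le s$.

Condition on $\cF_{t-1}$ and on the orbit of $P_t$, and write $j=X_{t-1}$. Then $X_t$ stochastically dominates the number $X'$ of parents of $j$ children drawn with replacement. By \eqref{eq:onestep}, the mean $m$ of $X'$ satisfies
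\begin{equation}\label{eq:meanX}
m=\sum_i\big(1-(1-V_i^{(t)}/N)^j\big)\ge Ng_t(1-e^{-j/N})\ge e^{\xi_t}j(1-N^{-1/2}).
\end{equation}
Removing one draw lowers $X'$ by at most $2$, and these $j$ decrements sum to at most $X'$. So $\operatorname{Var}X'\le2m$ by Lemma~\ref{lem:classical}(2). We bound $\log^+(m/X')$ by $2|X'-m|/m$ if $X'\ge m/2$, and by $\log m$ otherwise. Chebyshev's inequality then gives
\begin{equation}\label{eq:logerr}
\EE\big[(\log^+(m/X'))^2\big]\le8(1+\log^2m)/m.
\end{equation}

Let $e_t=(\xi_t-\log(X_t/X_{t-1}))^+$. By \eqref{eq:meanX} and \eqref{eq:logerr}, the $e_t$ are bounded in $L^2$. As $\xi_t$ is tight and independent of $\cF_{t-1}$, there is also an integer $K$ such that, for large $N$, $\EE[e_t\mid\cF_{t-1}]\le\kappa$ on $\{X_{t-1}\ge K\}$. Put $Y_t=\log(X_t\vee K)$. Its increments lie between $-\xi_t^--e_t$ and $\log2$, so they are uniformly integrable in $t$ and $N$. Their conditional means are at least $\kappa\ind\{X_{t-1}\ge K\}$.

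The martingale part of $Y_s$ is $o_\PP(s)$. Indeed, after truncating the increments at a large constant, the bounded parts contribute a variance $O(s)$, and the remainders contribute an arbitrarily small multiple of $s$ in $L^1$. Hence
\begin{equation}\label{eq:Ys}
Y_s\ge\kappa\,\#\{t<s:X_t\ge K\}-o_\PP(s).
\end{equation}

Since $\xi_t<1$ and $\EE[\xi_t]\ge2\kappa$, we have $\PP(\xi_t\ge\kappa)\ge\kappa$. On $\{\xi_t\ge\kappa\}$, the conditional mean of $X_t$ is at least $(1+\kappa/2)X_{t-1}$ by \eqref{eq:meanX}, while always $X_t\le2X_{t-1}$. So $\PP(X_t>X_{t-1}\mid\cF_{t-1})\ge\kappa^2/2$. Every block of $K$ steps therefore ends at a value at least $K$ with conditional probability at least $(\kappa^2/2)^K$. It follows that whp the count in \eqref{eq:Ys} is at least $c's$, where $c'=(\kappa^2/2)^K/(2K)$. Thus $X_s\ge e^{\kappa c's/2}$ whp, and we may take $C_2=6/(\kappa c')$.
\end{proof}

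\subsection{Proofs for the examples}\label{sec:proofex}

\begin{proof}[Proof of Proposition~\ref{prop:fitness}]
Call an event \emph{likely} if its complement has probability $O(N^{-\delta})$ for some $\delta>0$. Let $S=\sum_iW_i$ and $W^*=\max_iW_i$. By \eqref{eq:tail}, $\EE[W^p]<\infty$ for some $p\in(1,2)$. The von Bahr--Esseen inequality \cite{vBE} gives $\EE|S-N|^p\le2N\EE|W-1|^p$. So, for small $\delta>0$, it is likely that $|S-N|\le N^{1-\delta}$ and $W^*\le N^{1-\delta}$. The conditional selfing probability is at most $W^*/S$, and \eqref{eq:self} follows.

Given the weights, $V_i$ is binomial with parameters $N$ and $Q_i$. In the two versions of the model,
\[
Q_i=1-(1-W_i/S)^2\qquad\text{and}\qquad Q_i=\frac{2W_i(S-W_i)}{S^2-\sum_jW_j^2},
\]
respectively. On the likely event above, $NQ_i=2W_i(1+O(N^{-\delta}))$ uniformly in $i$. By Chernoff's bounds it is likely that $W^*-\log^2N\le M_1\le4W^*+\log^2N$. By \eqref{eq:tail}, for every $\varepsilon>0$ it is likely that $N^{1/\alpha-\varepsilon}\le W^*\le N^{1/\alpha+\varepsilon}$. Hence \eqref{eq:lambda} holds with $\lambda=0$ to the left of $1-1/\alpha$ and $\lambda=\infty$ to its right. Corollary~\ref{cor:T} gives the first limit.

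Let $\nu(k)=\EE[e^{-2W}(2W)^k/k!]$. This law has mean $2$, and $h(a)=1-\EE[e^{-2aW}]$. On the likely event above, Poisson approximation gives
\[
\EE[\nu_N(k)\mid W_1,\dots,W_N]=\frac1N\sum_ie^{-2W_i}\frac{(2W_i)^k}{k!}+o(1).
\]
Changing the parents of one child changes $N\nu_N(k)$ by at most $4$. We apply Lemma~\ref{lem:classical}(2) given the weights, and then Chebyshev's inequality both to $\nu_N(k)$ and to the average above. This shows that $|\nu_N(k)-\nu(k)|\le\varepsilon$ is likely for all $k$ and $\varepsilon>0$. Since $\nu(1)>0$ and $|\log(\nu_N(1)+1/N)|\le\log N$, condition \eqref{eq:B} holds with $b_*=1$. Corollary~\ref{cor:U} gives the second limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
1. Here $g_t(a)=1-(1-a)^2$, so \eqref{eq:S} holds and $G_{0,t}(1)-G_{0,t}(1/N)=(1-1/N)^{2^t}$. Theorem~\ref{thm:U} gives the claim on $U_N$.

In view of \eqref{eq:Tuniv} it remains to bound $T_N$ from below. After $\lfloor\log_2N\rfloor-1$ generations, the fraction $q$ of non-descendants of a given individual is at least $1/2$. Since each parent has two children, Lemma~\ref{lem:readtwo} applies to the number of children with two non-descendant parents, with $m=Nq^2$. So, as long as $q\ge N^{-1/4}$, the next fraction is at least $q^2/2$ with probability $1-O(N^{-3})$. After $j\le\log_2\log N-3$ further generations the fraction is therefore at least $2\cdot4^{-2^j}\ge N^{-1/4}$, with probability $1-O(N^{-2})$. A union bound over the $N$ individuals gives $T_N\ge\log_2N+\log_2\log N-6$ whp.

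2. Corollary~\ref{cor:U} applies with $b_*=1$. We have $\beta=1$ and $h'(1)=\nu(1)=2/(k+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mating}]
Let $t_1<t_2<t_3$ be the first three bottlenecks. The law of $t_j/N^{1/4}$ converges to $\Gamma_j$. We condition on these times and may assume that $t_3=O(N^{1/4})$. Put $A_t=\cA_{0,t}(1)$ and $B_t=\cA_{0,t}([N])$. Note that $A_t\ne B_t$ implies $U_N>t$.

In an ordinary generation, a set of $j\ge1$ children has $j+1$ parents, unless it contains the one pair of full siblings, in which case it has $j$. The exception has probability at most $(j/N)^2$. For sets of size $O(\sqrt N)$ it can be neglected up to time $t_3$. In a bottleneck, a set of $O(N^{1/4})$ children whp contains no child of a minor parent.

For $t<t_1$ we have $B_t=[N]$ and $|A_t|\le t+1$. Whp $A_{t_1}$ and $A_{t_2}$ consist of the two major parents. Since $|B_{t_1}|=2m+2$, whp $|B_t|-|A_t|=2m$ for $t_1\le t<t_2$, and $|B_{t_2-1}|\sim\sqrt N$. In particular $U_N\ge t_2$ whp.

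In a bottleneck, the number of children with a minor parent is $m$ in Model I and $2m$ in Model II. The number $Z$ of such children in $B_{t_2-1}$ is hypergeometric. It is asymptotically Poisson, with mean $1/2$ in Model I and mean $1$ in Model II. If $Z=0$, all members of $B_{t_2-1}$ have the same two parents, and $U_N=t_2$. If $Z>0$, then $2<|B_{t_2}|\le2Z+2$, so whp $A_t\ne B_t$ for all $t<t_3$. In this case $|B_{t_3-1}|=O_\PP(N^{1/4})$, so whp all its members have the same two parents, and $U_N=t_3$. The limit of $\PP(Z=0)$ does not depend on $(t_1,t_2,t_3)$, and the claim follows.
\end{proof}

\appendix
\section{Classical inequalities}\label{app}

We state the tools used above in the form in which we need them.

\begin{lemma}\label{lem:classical}
\begin{enumerate}[(1)]
\item \emph{(Hoeffding \cite[Theorem~4]{Hoeffding}.)} Let $S$ and $S'$ be the sums of samples of the same size from a finite list of numbers, drawn without and with replacement respectively. Then $\EE[f(S)]\le\EE[f(S')]$ for every continuous convex $f$.
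\item \emph{(Efron--Stein, see \cite[Theorem~3.1]{BLM}.)} Let $Z$ be a bounded function of independent variables $Y_1,\dots,Y_n$. For each $i$, let $Z_i$ be a bounded function of $(Y_j)_{j\ne i}$. Then $\operatorname{Var}Z\le\sum_i\EE[(Z-Z_i)^2]$.
\item \emph{(Chung \cite{Chung}.)} Let $S_n$ be the partial sums of independent variables with a common law $\mathsf P$ of mean $m_{\mathsf P}$. For every $\varepsilon>0$, $\PP(\sup_{j\ge n}|S_j/j-m_{\mathsf P}|>\varepsilon)\to0$ as $n\to\infty$, uniformly over any uniformly integrable family of laws $\mathsf P$.
\end{enumerate}
\end{lemma}

The next lemma is a tail bound for read-two families in the sense of \cite{GLSS}, transferred to classes of fixed sizes.

\begin{lemma}\label{lem:readtwo}
Let $N$ objects be divided uniformly at random into three classes of prescribed sizes $Np_1,Np_2,Np_3\ge0$. Let $Z=\sum_iI_i$ be a finite sum of indicator variables, where $I_i$ depends only on the classes of the objects in a fixed set $E_i$, and every object lies in at most two of the sets $E_i$. Let $m$ be the mean that $Z$ has when the objects are instead assigned to the classes independently, with probabilities $p_1,p_2,p_3$. Then
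\[
\PP\big(|Z-m|>(\sqrt m+\log N)\log N\big)\le2(N+1)^2e^{-(\log N)^2/8}.
\]
\end{lemma}

\begin{proof}
Consider the independent assignment first. Finner's inequality \cite{Finner} states that $\EE[\prod_iF_i]\le\prod_i(\EE[F_i^2])^{1/2}$ for non-negative functions $F_i$ of independent variables, provided that each variable enters at most two of the $F_i$. Hence $\EE[e^{\ell Z}]\le\exp(\frac m2(e^{2\ell}-1))$ for all real $\ell$. So $Z/2$ satisfies the Chernoff bounds of a Poisson variable with mean $m/2$:
\[
\PP(|Z-m|\ge x)\le2\exp\Big(-\frac{x^2}{4m+4x/3}\Big).
\]
For $x=(\sqrt m+\log N)\log N$ the right side is at most $2e^{-(\log N)^2/8}$. The vector $(Np_1,Np_2,Np_3)$ is a mode of the multinomial vector of class sizes, so it has probability at least $(N+1)^{-2}$. Conditioning on it gives the claim.
\end{proof}

\end{document}
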